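\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{GrowthThm}{(Thm.~\ref{thm:growth}) Growth Theorem}
\newtheorem*{HullThm}{(Thm.~\ref{thm:hull}) Multiparameter Integer Hull Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\e{{\bf e}}
\def\GL{\mathrm{GL}}
\def\diag{\mathrm{diag}}
\def\I{\mathcal I}
\def\J{\mathcal J}

\title{Integer hulls of polynomial families in several parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

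\begin{abstract}
Let $A(t)$ be a matrix of integer polynomials in any number of variables. We show that the
largest number of vertices of the integer hull of a polyhedron $A(t)x\le b$, over all $b$ and all
integer $t$ of size at most $T$, has exact order $(\log T)^r$. The exponent $r$ is an integer, and can
be computed from $A$. It vanishes precisely when every vertex of every such hull is obtained by
rounding a vertex of the polyhedron, up to a bounded error, in one of finitely many polynomial
coordinate systems. With one parameter it always vanishes, and one recovers the
quasipolynomiality theorems of Calegari--Walker and Shen.
\end{abstract}

\maketitle

\section{Introduction}

To solve an integer program for all linear objectives at once, one must find the vertices of its
{\em integer hull}, the convex hull of the feasible integer points. In dimension $d$, with a fixed
number of constraints whose coefficients are integers of size at most $T$, there are
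$O((\log T)^{d-1})$ such vertices \cite{CHKM}. The exponent cannot be lowered; see \cite{BHL}, and the
account of Veselov's average lower bound in \cite{CVGMZ}. However, the polyhedra that occur in
applications often belong to algebraic families, and a family can behave much better than the worst case.

Calegari and Walker \cite{CW} met such families in their study of stable commutator length. They
considered polytopes whose vertices are rational functions of one integer $n$, of size $O(n)$, and proved
that for large $n$ the vertices of the integer hull are given by finitely many polynomials on each residue
class of a suitable modulus. They asked whether the size restriction is needed. Shen \cite{Shen} showed
that it is not, using the base $n$ method of Chen, Li and Sam \cite{CLS}. Since then, quasipolynomial
behavior has been established throughout one-parameter Presburger arithmetic by Bogart, Goodrick and
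Woods \cite{BGW}, who also treated lattice reduction \cite{BGW2}, and Mansutti and Starchak \cite{MS} have
proved quantifier elimination for that theory.

All of these results require a single parameter. With two, the conclusion can fail, as Shen points out,
and even counting points in a fixed Presburger family can be computationally hard \cite{BGNW}. The basic
obstruction is the Euclidean algorithm, which takes boundedly many steps on the values of two polynomials
in one variable \cite{Schinzel}, but up to about $\log T$ steps on a pair of independent integers. On the
other hand, there is no obstruction when the matrix is constant and only the right-hand side varies; see
Eisenbrand and Rothvoss \cite{ER}.

In this paper we remove the restriction to one parameter. We determine exactly which polynomial
constraint matrices satisfy an integer hull theorem, and for every other matrix we find the exact order
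of growth of the number of vertices. There are no hypotheses on the dimension, the degrees, or the number
of parameters.

\subsection{Statement of results}

Write $P(A,b)=\{x\in\R^d: Ax\le b\}$. For a rational matrix $A$, let $\nu(A)$ be the largest number of
vertices of the integer hull of $P(A,b)$, as $b$ ranges over all real vectors. A {\em corner} of a matrix
with $d$ columns is a nonsingular $d\times d$ submatrix. Throughout, $t=(t_1,\dots,t_k)$, and $|\cdot|$ is
the sup norm or the associated operator norm.

\medskip

In \S~\ref{sec:matrices} we describe a canonical substitute for the continued fraction expansion, for a
square matrix of polynomials in one variable. In \S~\ref{sec:weights} we attach to a nonsingular
$d\times d$ matrix $B$ over $\Q[t]$ a nonempty finite union of polytopes $\Sigma(B)$, lying in a hyperplane
of $\R^d$. It is defined by comparing degrees of polynomials (Definition~\ref{def:sigma}), and it can be
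computed (Remark~\ref{rem:compute}). For an $m\times d$ matrix $A$ over $\Z[t]$ of rank $d$, put
\[
r(A)=\max\{\dim\Sigma(B): B\text{ a corner of }A\}\in\{0,1,\dots,d-1\}.
\]

\medskip

In \S~\ref{sec:hulls} we prove the two main theorems.

\begin{GrowthThm}
Let $A$ be an $m\times d$ matrix over $\Z[t]$ of rank $d$. As $T\to\infty$,
\[
\max_{t\in\Z^k,\ |t|\le T}\nu(A(t))\asymp(\log T)^{r(A)}.
\]
\end{GrowthThm}

\begin{HullThm}
For $A$ as above, the following are equivalent.
\begin{enumerate}
\item $r(A)=0$.
\item There are a constant $C$ and matrices $Y_1,\dots,Y_q\in\Z[t]^{d\times d}$ with nonzero constant
determinants such that, for all $t\in\Z^k$ and $b\in\R^m$, each vertex of the integer hull of $P(A(t),b)$
has the form
\[
Y_l(t)^{-1}\bigl(\lfloor Y_l(t)p\rfloor+z\bigr),
\]
where $p$ is a vertex of $P(A(t),b)$, and $z\in\Z^d$ satisfies $|z|\le C$.
\item For each $b\in\Q[t]^m$, the integer hulls of the polyhedra $P(A(t),b(t))$, $t\in\Z^k$, have
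boundedly many vertices.
\end{enumerate}
These conditions always hold when $k=1$.
\end{HullThm}

The floor is taken coordinatewise. Notice that (2) has no exceptional values of $t$, and that $b$ need not
depend on $t$ in any regular way.

\begin{example}\label{ex:intro}
The integer hulls of the triangles
\[
x,y\ge0,\qquad (t_1t_2+1)x+t_2\,y\le b
\]
have boundedly many vertices, all given by (2). If the coefficient of $y$ is changed to $t_2^2$, the two
coefficients are still coprime for all $t$, but the largest number of vertices has order $\log T$. See
Example~\ref{ex:plane}.
\end{example}

Finally, in \S~\ref{sec:families} we deduce quasipolynomiality statements, including the theorems of
Calegari--Walker and Shen, and show that every exponent from $0$ to $d-1$ already occurs with two
parameters.

\section{Polynomial matrices}\label{sec:matrices}

In this section $F$ is a field, $n$ is an indeterminate, and $B$ is a nonsingular $d\times d$ matrix over
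$F[n]$. Here and in \S~\ref{sec:weights}, $O(n^a)$ denotes a rational function of degree at most $a$ in
$n$, or a matrix of such functions. For a scalar $x$ and a vector $v$ we write
$x^v=\diag(x^{v_1},\dots,x^{v_d})$. The standard basis vectors are $\e_i$.

\subsection{Normal indices}

The following terminology is borrowed from Hermite--Pad\'e approximation; compare \cite{Mahler}.

\begin{definition}
A vector $v\in\Z^d$ is a {\em normal index} of $B$ if there is a matrix $U_v\in\GL_d(F[n])$ with
\begin{equation}\label{eq:normal}
G_v:=n^{-v}BU_v=I+O(1/n).
\end{equation}
\end{definition}

In this case $v_i$ is the degree of the $i$th row of $BU_v$. Thus $v_i\ge0$ and $\sum v_i=\deg\det B$, so
there are finitely many normal indices. If $U$ is any other polynomial solution of \eqref{eq:normal}, then
$U_v^{-1}U$ is polynomial and equal to $I+O(1/n)$, so $U=U_v$.

If the entries of $B$ have degree at most $D$, those of $U_v=B^{-1}n^vG_v$ have degree at most $2dD$.
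Hence the coefficients of $U_v$ are the unique solution of a linear system, of size bounded in terms of $d$
and $D$, whose entries are $0$, $1$ and coefficients of $B$. Conversely, if $\sum v_i=\deg\det B$, any
polynomial solution of \eqref{eq:normal} lies in $\GL_d(F[n])$. So normality can be tested by linear
algebra.

The next lemma is the existence of shifted Popov forms; see \cite{BLV}.

\begin{lemma}\label{lem:popov}
For each $s\in\Z^d$ there is a normal index $v$ such that $BU_v=n^sG'n^{v-s}$, where $G'$ and its inverse
are $O(1)$.
\end{lemma}
\begin{proof}
Order the monomials $n^a\e_i$, $a\ge0$, lexicographically by $(a-s_i,i)$. This is a well-ordering
compatible with multiplication by $n$. The module $BF[n]^d$ contains $(\det B)\e_i$, so there is a least
$v_i$ such that some element $y_i$ of the module has leading term $n^{v_i}\e_i$. By the division algorithm
the $y_i$ generate the module, and they can be chosen so that every other monomial $n^a\e_j$ of $y_i$ has
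$a<v_j$. They are then the columns of a matrix $BU_v$ satisfying \eqref{eq:normal}. The $j$th coordinate of
$y_i$ has degree at most $s_j+v_i-s_i$, with strict inequality if $j>i$. So $G'$ is $O(1)$, and its value at
$n=\infty$ is unitriangular.
\end{proof}

\subsection{Unimodular decompositions}

Let $\xi$ be a row of $d$ indeterminates. For a square matrix $W$ with nonzero columns $w_1,\dots,w_d$, over
any field, define
\[
\Omega(W)=\frac{\det W}{(\xi w_1)\cdots(\xi w_d)}.
\]
Over $\R$ this is, up to sign, the Laplace transform of the cone spanned by the columns. It is unchanged by
rescaling columns. Also $\Omega(XW)(\xi)=\det X\cdot\Omega(W)(\xi X)$, so an identity
$\Omega(W)=\sum\Omega(W_l)$ is preserved when all its matrices are multiplied on the left by a nonsingular
$X$.

\begin{proposition}\label{prop:decomp}
We have $\Omega(B^{-1})=\sum_v\Omega(U_v)$, summed over the normal indices of $B$.
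\end{proposition}
\begin{proof}
We first find some decomposition into unimodular terms, by the subdivision of Ash--Rudolph \cite{AR} and
Barvinok \cite{Barvinok}. Let $W$ be a polynomial matrix with $\deg\det W>0$. Choose a polynomial vector
$u=\sum\lambda_iw_i$ outside $WF[n]^d$. After subtracting polynomial parts, we may assume that all
$\lambda_i$ are $O(1/n)$. If $W^{(i)}$ is $W$ with $w_i$ replaced by $u$, then
$\det W^{(i)}=\lambda_i\det W$, and
\[
\sum_i\Omega(W^{(i)})=\Omega(W)\sum_i\frac{\lambda_i\,\xi w_i}{\xi u}=\Omega(W).
\]
Starting from the adjugate of $B$, and inducting on the degree of the determinant, we obtain
$\Omega(B^{-1})=\sum_l\Omega(W_l)$ with all $W_l\in\GL_d(F[n])$.

Now we group the terms by cosets of $\GL_d(F)$. For a nonsingular $W$ over $F(n)$ with column degrees $a$,
let $\overline W$ be the value of $Wn^{-a}$ at $n=\infty$. Its columns are nonzero, so the value of
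$\Omega(W)$ at $n=\infty$ is $\Omega(\overline W)$. This is nonzero exactly when $\sum a_i=\deg\det W$. For
$W\in\GL_d(F[n])$, that happens exactly when $W\in\GL_d(F)$.

Fix $U\in\GL_d(F[n])$, multiply the matrices in our identity by $U^{-1}$, and set $n=\infty$. This gives
\[
\Omega(g)=\sum_{W_l\in U\GL_d(F)}\Omega(U^{-1}W_l),\qquad\text{where } g=\overline{U^{-1}B^{-1}}.
\]
If $g$ is nonsingular, then $n^{-v}BUg=I+O(1/n)$ for some $v$, so the coset $U\GL_d(F)$ contains $U_v$. If
$U=U_v$, then $g=I$. Therefore the terms $\Omega(W_l)$ from a coset add up to $\Omega(U_v)$ if the coset
contains $U_v$, and to zero if it contains no $U_v$. A coset contains $U_v$ for at most one $v$, because it
determines the row degrees of $BU$.
\end{proof}

\section{Semistable weights}\label{sec:weights}

In this section $B$ is a nonsingular $d\times d$ matrix over $\Q[t]$. We put $K=\Q(t)$, write $\deg$ for
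total degree in $t$ (with $\deg0=-\infty$), and let $\delta=\deg\det B$. Matrices act on exterior powers in
the usual way. The coordinates of a vector in the $j$th exterior power are indexed by the $j$-element subsets
$J$ of $\{1,\dots,d\}$. For a weight $s\in\R^d$ we abbreviate $s_J=\sum_{i\in J}s_i$.

\begin{definition}\label{def:sigma}
A weight $s\in\R^d$ is {\em semistable} if $\sum s_i=\delta$ and, for each $1\le j\le d$ and each nonzero
$w\in\bigwedge^j\Q[t]^d$,
\begin{equation}\label{eq:ss}
s_J\le\deg(Bw)_J\quad\text{for some }J.
\end{equation}
The set of semistable weights is $\Sigma=\Sigma(B)$.
\end{definition}

The definition is modelled on slope semistability of sheaves on projective space. Taking $w$ to be a column
of the adjugate of $B$ gives $s_i\le\delta$, which confines $s$ to a compact simplex. On this simplex,
\eqref{eq:ss} depends only on the numbers $\min(\deg(Bw)_J,d\delta)$. So {\em finitely many $w$ suffice to
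define $\Sigma$}. It follows that $\Sigma$ is a finite union of closed cells of the arrangement of hyperplanes
$s_J\in\Z$.

\subsection{Generic curves}

Fix $e\ge1$. Let $c=(c_0,\dots,c_e)$, where each $c_l$ is a vector of $k$ indeterminates $c_{l,\alpha}$, and
put $F=\Q(c)$ and $E=F(n)$. We embed $K$ in $E$ by setting
\[
t=\gamma_c(n):=c_0+c_1n+\dots+c_en^e.
\]
Then $\deg_nf=e\deg f$ for $f\in K$. Now $B$ is a matrix over $F[n]$, and we call its normal indices
{\em $e$-normal}. Consider the following derivations of $E$:
\[
\frac{\partial}{\partial c_{l+1,\alpha}}-n\frac{\partial}{\partial c_{l,\alpha}}\quad(0\le l<e,\ 1\le\alpha\le k),
\qquad
\frac{\partial}{\partial n}-\sum_{l<e,\,\alpha}(l+1)c_{l+1,\alpha}\frac{\partial}{\partial c_{l,\alpha}}.
\]
The symbol $\partial$ will stand for any one of them. It annihilates $K$, preserves $F[n]$, raises $\deg_n$
by at most one, and has $\partial n\in\{0,1\}$. Call a subspace of $E^N$ {\em invariant} if it is preserved by
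every $\partial$.

\begin{lemma}\label{lem:descent}
An invariant subspace has a basis in $K^N$. Its Pl\"ucker coordinates can be scaled to be elements of $\Q[t]$
with no common factor in $F[n]$.
\end{lemma}
\begin{proof}
The extension $E=K(c_1,\dots,c_e,n)$ is purely transcendental of degree $ke+1$, and our $ke+1$ derivations
are linearly independent over $E$. So they span all $K$-derivations, and their field of constants is $K$. Take
the reduced echelon basis of the subspace. A derivative of a basis vector lies in the subspace and vanishes in
all pivot positions, so it is zero. Thus the basis lies in $K^N$.

Scale the Pl\"ucker coordinates to be coprime in $\Q[t]$. They remain coprime in the polynomial ring
$\Q[t][c_1,\dots,c_e,n]=\Q[c,n]$, and hence in $F[n]$ by Gauss's lemma.
\end{proof}

For an $e$-normal index $v$, put $\Gamma=U_v^{-1}\partial U_v$, a matrix over $F[n]$. Since
$U_v=B^{-1}n^vG_v$ and $\partial B=0$,
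\begin{equation}\label{eq:gamma}
\Gamma=\frac{\partial n}{n}\,G_v^{-1}\diag(v)G_v+G_v^{-1}\partial G_v=\partial G_v+O(1/n).
\end{equation}
Here we used that $\partial G_v=\partial(G_v-I)$ is $O(1)$. In particular, {\em $\Gamma$ has entries in $F$}.

The second half of the next lemma is a version of the Grauert--M\"ulich theorem, and its proof adapts the
classical one; see \cite{OSS}.

\begin{lemma}\label{lem:GM}
If $v$ is $e$-normal, then $v/e\in\Sigma$. In particular $\Sigma$ is nonempty. Conversely, if $s\in\Sigma$ and
$es\in\Z^d$, there is an $e$-normal index $v$ with $|v-es|<d$.
\end{lemma}
\begin{proof}
Let $v$ be $e$-normal, and let $w$ be as in Definition~\ref{def:sigma}. The vector $U_v^{-1}w$ is nonzero and
polynomial in $n$. So some coordinate of $n^{-v}Bw=G_vU_v^{-1}w$ has nonnegative degree, which is
\eqref{eq:ss} for $v/e$.

For the converse, apply Lemma~\ref{lem:popov} to $es$. We get $U_v=B^{-1}n^{es}G'n^{\mu}$, where the entries
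of $\mu=v-es$ sum to zero. Differentiating,
\[
n^{\mu}\Gamma n^{-\mu}=\frac{\partial n}{n}\bigl(G'^{-1}\diag(es)G'+\diag(\mu)\bigr)+G'^{-1}\partial G'=O(n).
\]
Hence $\Gamma_{li}=0$ whenever $\mu_l\ge\mu_i+2$.

Suppose $|\mu|\ge d$. Then there is a nonempty proper subset $J$ with $\mu_l\ge\mu_i+2$ for all $i\in J$ and
$l\notin J$, and necessarily $\mu_J<0$. The columns of $U_v$ indexed by $J$ span an invariant subspace. Their
wedge product has coprime coordinates in $F[n]$, so by Lemma~\ref{lem:descent} it agrees up to a factor in
$F^\times$ with some $w\in\bigwedge^{\#J}\Q[t]^d$. But then $n^{-es}Bw=O(n^{\mu_J})$ has negative degree in
every coordinate, contrary to \eqref{eq:ss}.
\end{proof}

\begin{remark}\label{rem:compute}
The lemma gives an algorithm for $\Sigma$. Choose a rational point $s$ in the relative interior of a cell.
Choose $e$ so that $es\in\Z^d$, and so that every closed cell within distance $d/e$ of $s$ contains $s$. Then
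the cell lies in $\Sigma$ if and only if some $v$ with $|v-es|<d$ is $e$-normal. Only finitely many cells need
to be tested.
\end{remark}

\subsection{The dimension of $\Sigma$}

When $\Sigma$ is finite, the decomposition along a generic curve of large degree comes from the parameter
space itself.

\begin{proposition}\label{prop:finite}
If $\Sigma$ is finite, then $\Omega(B^{-1})$ is a finite sum of terms $\Omega(W)$ with $W\in\GL_d(\Q[t])$.
\end{proposition}
\begin{proof}
Choose $e$ so that distinct points of $e\Sigma$ are at distance greater than $1$. Let $v$ be $e$-normal. We
claim that the off-diagonal entries of $G_v$ are $O(n^{-2})$.

Let $l\ne i$. By Lemma~\ref{lem:GM}, $s=v+\e_i-\e_l$ is not $e$-normal. The index $v'$ that
Lemma~\ref{lem:popov} assigns to $s$ is therefore different from $s$, and has the same sum, so $v'_a<s_a$ for
some $a$. The $a$th column $y$ of $BU_{v'}$ then satisfies $n^{-s}y=O(1/n)$. Write $y=BU_vu$ with
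$0\ne u\in F[n]^d$. The vector $G_vu=n^{-v}y$ is $O(1)$ in position $i$, is $O(n^{-2})$ in position $l$, and is
$O(1/n)$ elsewhere. So $u$ is a nonzero constant multiple of $\e_i$, and $(G_v)_{li}=O(n^{-2})$, as claimed.

By \eqref{eq:gamma}, every $\Gamma$ is diagonal, so each column of $U_v$ spans an invariant line. By
Lemma~\ref{lem:descent}, rescaling the columns by elements of $F^\times$ turns $U_v$ into a matrix $W_v$ over
$\Q[t]$. Since $e\deg\det W_v=\deg_n\det U_v=0$, we have $W_v\in\GL_d(\Q[t])$. Now apply
Proposition~\ref{prop:decomp}.
\end{proof}

When $\Sigma$ has positive dimension, some $U_v$ must move as the curve pivots about its base point $c_0$. The
following proposition measures this motion.

\begin{proposition}\label{prop:moving}
There are a rational subspace $L\subset\{s\in\R^d:\sum s_i=0\}$ with $\dim L=\dim\Sigma$, an integer $e$, and an
$e$-normal index $v$, such that $Y(c):=(U_v|_{n=0})^{-1}$ has the following property. For each $s\in L$, each
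$1\le j\le d$, and each nonzero $w\in\bigwedge^j\Q(c_0)^d$, there is a $J$ with $s_J\le0$ and $(Y(c)w)_J\ne0$.
\end{proposition}
\begin{proof}
Let $L$ be the subspace parallel to a cell of $\Sigma$ of largest dimension. For a family $\J$ of subsets of
$\{1,\dots,d\}$, put $\phi_\J(s)=\sum_{J\in\J}s_J$. Choose a rational point $s^0$ of the cell such that
$\phi_\J(s^0)\notin\Z$ whenever $\phi_\J|_L\ne0$. Take $e$ large with $es^0\in\Z^d$, and use Lemma~\ref{lem:GM} to
find an $e$-normal $v$ with $|v-es^0|<d$. If $e$ is large enough, then
\begin{equation}\label{eq:far}
\operatorname{dist}(\phi_\J(v),e\Z)>4^d\quad\text{whenever }\phi_\J|_L\ne0.
\end{equation}
Write $U=U_v$ and $G=G_v$. Fix $s\in L$ and $j$, put $N=\binom dj$, and let a hat denote the $j$th exterior power
of a matrix. Let $\I$ be the family of $j$-element sets with $s_J\le0$. It is nonempty, since the $s_J$ sum to
zero.

\smallskip
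{\em Step 1.} Let $y_J$ be the rows of $\hat U^{-1}$, and let $Z\subset E^N$ be spanned by the $y_J$ with $J\in\I$
and all their iterated derivatives. We show that $Z=E^N$.

Put $q=\dim Z$. The span of the derivatives of order at most $a$ increases strictly with $a$ until it reaches $Z$,
so the derivatives of order less than $N$ span $Z$. Since $\Gamma$ has entries in $F$, each $\partial y_J$ is an
$F$-linear combination of the rows of $\hat U^{-1}$. So a derivative of order $a$ is a combination of these rows
whose coefficients are polynomials in $n$ of degree at most $a$. Thus $Z$ is the row space of $X\hat U^{-1}$, where
$X$ is a $q\times N$ matrix over $F[n]$ with entries of degree less than $N$.

By Lemma~\ref{lem:descent}, $Z$ is also the row space of a $q\times N$ matrix $X'$ over $K$ whose maximal minors are
coprime elements of $F[n]$. The maximal minors of $X'\hat U$ are again coprime elements of $F[n]$, and they are
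proportional to those of $X$. So their largest degree $\eta$ satisfies $0\le\eta\le N^2\le4^d$. Let $\J$ be the set of
columns of a minor of degree $\eta$. The row space of $X'\hat U$ contains the unit vector $y_J\hat U$ for each
$J\in\I$, and therefore $\J\supset\I$.

Now consider the equation
\[
X'\hat U\hat G^{-1}=X'\hat B^{-1}\,\widehat{n^v}.
\]
Since $\hat G^{-1}=I+O(1/n)$, the Cauchy--Binet formula shows that the minor of the left side on the columns $\J$ has
degree $\eta$. On the right side this minor is $n^{\phi_\J(v)}$ times an element of $K$. Hence
$\phi_\J(v)\equiv\eta\pmod e$, and \eqref{eq:far} gives $\phi_\J(s)=0$. So the $s_J$ with $J\notin\J$ sum to zero. Each
of them is positive, so there are none. Thus $q=N$.

It follows that no nonzero $w\in\bigwedge^jK^d$ has $(U^{-1}w)_J=0$ for all $J\in\I$. Indeed, differentiating these
equations would show that $Z$ annihilates $w$.

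\smallskip
{\em Step 2.} We move the base point to $n=0$. Write $U=U(c;n)$, and define $\tilde c$ by
$\gamma_{\tilde c}(z)=\gamma_c(n+z)$. The entries of $\tilde c$, together with $n$, generate $E$, so they are
algebraically independent. Hence $c\mapsto\tilde c$ defines an embedding $F\to E$, which takes $\Q(c_0)$ to $K$. Both
$U(\tilde c;z)$ and $U(c;n+z)$ solve \eqref{eq:normal} for the matrix $B(\gamma_c(n+z))$ over $E[z]$, with index $v$.
By uniqueness they are equal. So the embedding takes $Y(c)$ to $U^{-1}$, and the proposition follows from Step~1.
\end{proof}

\section{Integer Hulls}\label{sec:hulls}

We now pass from polynomials to integers. From here on $O(\cdot)$, $\ll$ and $\asymp$ have their usual numerical
meaning. Recall that the integer hull of $P(A,b)$ is a polyhedron whenever $A$ is rational \cite{Schrijver}. It has no
vertices if $A$ has rank less than $d$. Multiplying the rows of $A$ by positive rationals does not change $\nu(A)$.

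\subsection{Round lattices}

Call $g\in\GL_d(\R)$ {\em $C$-bounded} if $|g|\le C$ and $|g^{-1}|\le C$, and then call the lattice $g\Z^d$
{\em $C$-round}. For a nonsingular rational matrix $B$, put
\[
\Theta_C(B)=\{s\in\Z^d:2^{-s}B\Z^d\text{ is $C$-round}\}.
\]
We shall see that the size of this set is comparable to $\nu(B)$. In this subsection, implied constants depend only on
the dimensions of the matrices and on $C$. If $HB$ is integral, where $H>0$, then each row of a basis matrix of $B\Z^d$
has an entry of size at least $1/H$. So for $s\in\Theta_C(B)$ we have
\begin{equation}\label{eq:size}
2^{-s_i}\le CH\quad\text{for all }i,\qquad 2^{s_1+\dots+s_d}\asymp|\det B|.
\end{equation}

By Hermite's theorem, every lattice has a {\em reduced} basis $g_1,\dots,g_d$, meaning that $|g_1|\le\dots\le|g_d|$ and
that $\prod|g_i|$ is comparable to the covolume. The next lemma is a form of Davenport's lemma; see \cite{Schmidt},
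Chapter~IV.

\begin{lemma}\label{lem:davenport}
There is a constant $C_0=C_0(d)$ with the following property. If a lattice $\Lambda$ has no nonzero vector of norm less
than $1$, then $2^{-a}\Lambda$ is $C_0$-round for some $a\in\Z_{\ge0}^d$.
\end{lemma}
\begin{proof}
Write the matrix of a reduced basis as $Q2^a$, where $a_i=\lfloor\log_2|g_i|\rfloor$. Then $Q$ is $O(1)$-bounded, and
$0\le a_1\le\dots\le a_d$. After permuting coordinates, Gaussian elimination with partial pivoting gives $Q=Q_-Q_+$, where
$Q_-$ is lower unitriangular with entries of size at most $1$, and $Q_+$ is upper triangular. Both are $O(1)$-bounded. Now
\[
2^{-a}Q2^a=(2^{-a}Q_-2^a)(2^{-a}Q_+2^a).
\]
The first factor is again unitriangular with entries of size at most $1$. The second is triangular with diagonal entries of
size $\asymp1$, so unimodular column operations make it $O(1)$-bounded.
\end{proof}

\begin{lemma}\label{lem:upper}
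Let $A$ be rational, and let $x$ be a vertex of the integer hull of $P=P(A,b)$. There are a vertex $p$ of $P$, a corner $B$
of $A$, and an $s\in\Theta_{C_0}(B)$, such that $|2^{-s}B(x-p)|\le2d^2$.
\end{lemma}
\begin{proof}
Let $A_i$ be the rows of $A$, and let $\sigma=b-Ax$. We begin with the reflection argument of Hayes and Larman \cite{HL}:
no nonzero $h\in\Z^d$ has $|A_ih|\le\sigma_i$ for all $i$, since otherwise $x\pm h\in P$. As $A$ has rank $d$, this remains
true with $\rho_i=\sigma_i+\epsilon$ in place of $\sigma_i$, for some $\epsilon>0$.

Choose a corner $B$ maximizing $|\det B|/\prod\rho_i$, the product being over the rows of $B$, and number those rows
$1,\dots,d$. By Cramer's rule, every $A_l/\rho_l$ is a combination of the $A_i/\rho_i$, $i\le d$, with coefficients of size
at most $1$. So no nonzero $h\in\Z^d$ has $|A_ih|\le\rho_i/d$ for all $i\le d$. Round each $\rho_i/d$ down to a power of $2$
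and apply Lemma~\ref{lem:davenport}. This gives $s\in\Theta_{C_0}(B)$ with $2^{s_i}\ge\rho_i/(2d)$.

By Carath\'eodory's theorem, $x$ is a convex combination of at most $d+1$ vertices of $P$, plus a vector $y$ with $Ay\le0$.
Some vertex $p$ has coefficient at least $1/(d+1)$. Then $0\le b-Ap\le(d+1)\sigma$, so
$|A_i(x-p)|\le d\sigma_i\le2d^2\,2^{s_i}$ for $i\le d$.
\end{proof}

\begin{lemma}\label{lem:lower}
For each $C$ there is a finite set $\Pi\subset\Q^d$ with the following property. For every nonsingular rational $B$, there
is a $p\in\Pi$ such that the integer hull of $P(B,Bp)$ has $\gg\#\Theta_C(B)$ vertices.
\end{lemma}
\begin{proof}
Take $\Pi=\frac1N\{0,\dots,N-1\}^d$, with $N$ to be chosen. Let $s\in\Theta_C(B)$ and $\Lambda=2^{-s}B\Z^d$. For $p\in\Pi$,
the map $x\mapsto y=2^{-s}B(p-x)$ takes $P(B,Bp)$ to the positive orthant, and $\Z^d$ to a translate of $\Lambda$. This
translate meets $[0,C]^d$. So by minimizing $\sum y_i$ we find a vertex $x(p,s)$ of the integer hull whose image $y(p,s)$
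lies in $[0,dC]^d$.

For fixed $s$, the $y(p,s)$ are $N^d$ distinct points of $\frac1N\Lambda$, so they are at mutual distance at least $1/(CN)$.
Only $O(N^{d-1})$ of them can have a coordinate less than $1/N$. Fix $N=N(C,d)$ so that this is at most half of them. By
averaging, some $p$ satisfies $y(p,s)\in[1/N,dC]^d$ for at least half of the $s\in\Theta_C(B)$. For these $s$ we have
$2^{s_i}\asymp(B(p-x(p,s)))_i$, so each vertex arises from only $O(1)$ of them.
\end{proof}

\begin{corollary}\label{cor:count}
If $B$ is nonsingular and rational, and $C\ge C_0$, then $\nu(B)\asymp\#\Theta_C(B)$. If $A$ is rational of rank $d$, then
$\nu(A)\asymp\max_B\nu(B)$, where $B$ runs over the corners of $A$.
\end{corollary}
\begin{proof}
In Lemma~\ref{lem:upper}, each triple $(p,B,s)$ accounts for $O(1)$ integer points $x$. Hence
$\nu(A)\ll\sum_B\#\Theta_{C_0}(B)$. Lemma~\ref{lem:lower} gives $\#\Theta_C(B)\ll\nu(B)$. Finally $\nu(B)\le\nu(A)$, since
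the right-hand sides of the other rows can be taken so large that no vertex is cut off.
\end{proof}

The next lemma turns identities for $\Omega$ into metric information.

\begin{lemma}\label{lem:cover}
Let $B,Y_1,\dots,Y_q$ be nonsingular rational matrices such that $\Omega(B^{-1})=\sum_l\Omega(Y_l^{-1})$. For each
$s\in\Z^d$ there are an index $l$, a vector $s'\in\Z^d$, and an $O(1)$-bounded matrix $g$, with
\[
2^{-s}B=g\,2^{-s'}Y_l.
\]
Consequently $\nu(B)\ll\sum_l\nu(Y_l)$. The constants depend only on $d$ and $q$.
\end{lemma}
\begin{proof}
Let $g_l$ be $2^{-s}BY_l^{-1}$ with its columns rescaled by powers of $2$ to have norms in $[1,2)$. Then
$1/(\xi_1\cdots\xi_d)=\sum_l\Omega(g_l)$. If $|w|\ge1$, the slab $|\xi w|<\eta$ occupies at most a fraction $\eta$ of the cube
$[-1,1]^d$. So for $\eta=1/(2dq)$ there is a point $\xi$ of the cube, with nonzero coordinates, such that $|\xi w|\ge\eta$ for
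all columns $w$ of all the $g_l$. At this point the identity gives $1\le\eta^{-d}\sum_l|\det g_l|$. Hence some $g=g_l$ is
$O(1)$-bounded.

If $s\in\Theta_{C_0}(B)$, then $s'\in\Theta_{O(1)}(Y_l)$. If $s$ and $\tilde s$ give the same pair $(l,s')$, then
$2^{s-\tilde s}$ is $O(1)$-bounded, so each pair comes from $O(1)$ vectors $s$. Now use Corollary~\ref{cor:count}.
\end{proof}

\subsection{The number of vertices}

In a one-parameter family, every term of Proposition~\ref{prop:decomp} makes itself felt at a parameter value of polynomial
size.

\begin{lemma}\label{lem:transfer}
Let $B$ be a nonsingular matrix over $\Z[n]$, with entries of degree at most $D$ and coefficients of size at most $H$, where
$H\ge2$. There is an integer $n_0$ with $H^2\le n_0\le H^{O(1)}$ such that
\[
\nu(U_v(0)^{-1})\ll\nu(B(n_0))\ \text{ for all normal indices }v,\qquad\nu(B(0))\ll\nu(B(n_0)).
\]
The constants depend only on $d$ and $D$.
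\end{lemma}
\begin{proof}
There are $O(1)$ normal indices. Apply Cramer's rule to the linear systems of \S~\ref{sec:matrices}. It shows that the
coefficients of all the $U_v$, and hence of all the $G_v$ and $Y_v:=U_v(0)^{-1}$, have numerators and a common denominator of
size $H^{O(1)}$.

The polynomial matrix $U_v(n)Y_v$ has constant term $I$ and determinant $1$. So there is a positive integer $Q\le H^{O(1)}$
such that $U_v(n_0)Y_v\in\GL_d(\Z)$ for all $v$, whenever $Q$ divides $n_0$. For such $n_0>0$,
\[
n_0^{-v}B(n_0)\Z^d=G_v(n_0)U_v(n_0)^{-1}\Z^d=G_v(n_0)Y_v\Z^d.
\]
By \eqref{eq:size}, each $s\in\Theta_{C_0}(Y_v)$ has $|s|\ll\log H$. So we can choose a multiple $n_0$ of $Q$, in the stated
range, such that $|2^{-s}G_v(n_0)2^s-I|\le1/2$ for all $v$ and all these $s$. Then $B(n_0)$ is nonsingular, and
\[
\Theta_{C_0}(Y_v)\subset\Theta_{2C_0}(n_0^{-v}B(n_0)).
\]
Corollary~\ref{cor:count} gives the first inequality. The second is trivial if $B(0)$ is singular. Otherwise, set $n=0$ in
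Proposition~\ref{prop:decomp}, and apply Lemma~\ref{lem:cover} and the first inequality.
\end{proof}

We also need quantitative nondivergence. The following is a special case of \cite{KM}, Theorem~5.2. The hypothesis there that
certain functions are $(C,\alpha)$-good holds for polynomials by \cite{BKM}, \S~3.

\begin{theorem}[Kleinbock--Margulis]\label{thm:KM}
Given $d,l,D$ and $\rho>0$, there is an $\epsilon>0$ with the following property. Let $\mathcal B\subset\R^l$ be a ball, and let
$h$ be a $d\times d$ matrix of real polynomials of degree at most $D$ which is invertible on the concentric ball
$3^d\mathcal B$. Suppose that $\sup_{x\in\mathcal B}|h(x)w|\ge\rho$ for all $1\le j\le d$ and all nonzero
$w\in\bigwedge^j\Z^d$. Then for at least half of the $x\in\mathcal B$, by measure, the lattice $h(x)\Z^d$ has no nonzero vector
of norm less than $\epsilon$.
\end{theorem}

\begin{theorem}\label{thm:growth}
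Let $A$ be an $m\times d$ matrix over $\Z[t]$ of rank $d$. For all large $T$,
\[
\max_{t\in\Z^k,\ |t|\le T}\nu(A(t))\asymp(\log T)^{r(A)},
\]
with constants depending only on $A$.
\end{theorem}

Here is the idea of the proof. At a distant point $t$ in a general direction, the size of a polynomial is governed by its degree,
and this forces the round weights to lie near a dilate of $\Sigma$. Lemma~\ref{lem:transfer} lets us replace an arbitrary $t$ by
such a point, which gives the upper bound. For the lower bound we would like to average, but $t$ is confined to a discrete set.
So we average over the coefficients of a curve through a fixed integer point. These may be arbitrary real numbers, because
Lemma~\ref{lem:transfer} converts a rational approximation to them into an integer point of controlled size.

\begin{proof}
By Corollary~\ref{cor:count} it suffices to treat one corner $B$. Put $\Sigma=\Sigma(B)$, $r=\dim\Sigma$ and $\delta=\deg\det B$.

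\smallskip
{\em Upper bound.} Let $\mathcal W$ be a finite set of vectors $w$ defining $\Sigma$, scaled to have integer coefficients. Let
$\mathcal F$ consist of $\det B$ and the nonzero polynomials $(Bw)_J$ with $w\in\mathcal W$. Fix $a\in\Z^k$ at which the leading
form of every $f\in\mathcal F$ is nonzero.

Let $|t|\le T$. Apply Lemma~\ref{lem:transfer} to $B(t+na)$, with $T\le H\le T^{O(1)}$. It gives a point $t'=t+n_0a$ with
$T^2\le n_0\le T^{O(1)}$ and $\nu(B(t))\ll\nu(B(t'))$. For large $T$ we have $|f(t')|\asymp n_0^{\deg f}$ for all
$f\in\mathcal F$, uniformly in $t$. Put $\lambda=\log_2n_0\asymp\log T$.

Let $s\in\Theta_{C_0}(B(t'))$. By \eqref{eq:size}, $\sum s_i=\lambda\delta+O(1)$. For $w\in\mathcal W$, the vector $w(t')$ is
integral and nonzero, so roundness gives $|2^{-s}B(t')w(t')|\gg1$. Thus there is a set $J(w)$ with
$s_{J(w)}\le\lambda\deg(Bw)_{J(w)}+O(1)$. In other words, $u=s/\lambda$ satisfies the system
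\[
\sum u_i=\delta,\qquad u_{J(w)}\le\deg(Bw)_{J(w)}\quad(w\in\mathcal W)
\]
up to an error $O(1/\lambda)$. There are finitely many such systems, and their exact solutions lie in $\Sigma$. By Farkas' lemma,
an insoluble system cannot be satisfied with arbitrarily small error, so ours is soluble if $T$ is large. For a soluble linear
system, the distance to the solution set is at most a constant times the error \cite{Hoffman}. So $s$ is within $O(1)$ of
$\lambda\Sigma$. There are $O(\lambda^r)$ such integer points, and Corollary~\ref{cor:count} gives
$\nu(B(t))\ll(\log T)^r$.

\smallskip
{\em Lower bound.} Take $L$, $e$, $v$ and $Y(c)$ from Proposition~\ref{prop:moving}, and write $U_v=U(c;n)$ and $c=(c_0,c')$.
Let $\Delta\in\Z[c]$ be the square of a common denominator of the coefficients of $U$ and $U^{-1}$. Then $h=\Delta Y$ is a matrix
over $\Z[c]$, and it is invertible wherever $\Delta\ne0$.

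Given $s\in L$ and $j$, consider the requirement that $(hw)_J$ vanish identically in $c'$ for all $J$ with $s_J\le0$. This is a
linear system for $w$ with coefficients in $\Z[c_0]$. By Proposition~\ref{prop:moving} it has full column rank over $\Q(c_0)$.
Only finitely many systems occur. So we can fix $c_0\in\Z^k$ at which all of them keep full rank, and at which $\Delta$ is not
identically zero in $c'$. Now $h$ is a function of $c'\in\R^{ke}$. Fix a ball $\mathcal B$ such that $\Delta>0$ on the closure of
$3^d\mathcal B$.

Let $s\in L$ and $0\ne w\in\bigwedge^j\Z^d$. Some coordinate of $2^{-s}h(c')w$ is a nonzero integer polynomial of bounded degree,
multiplied by $2^{-s_J}\ge1$. All norms on the polynomials of bounded degree are equivalent, so
$\sup_{\mathcal B}|2^{-s}hw|\ge\rho$ for some $\rho>0$ independent of $s$ and $w$. Thus Theorem~\ref{thm:KM} applies to $2^{-s}h$,
uniformly in $s$. Since $\sum s_i=0$, the lattices $2^{-s}h(c')\Z^d$ have covolume $\asymp1$, and a reduced basis shows that those
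without short vectors are round. We conclude that there is a $C\ge C_0$ such that, for each $s\in L$, the lattice
$2^{-s}h(c')\Z^d$ is $C$-round for at least half of the $c'\in\mathcal B$.

Let $S$ be a large integer. There are $\gg S^r$ points $s\in L\cap\Z^d$ with $|s|\le S$. By averaging, a single $c'\in\mathcal B$
works for at least half of them. Put $q=2^{3S}$, and choose $c''\in q^{-1}\Z^{ke}$ within $1/q$ of $c'$. For $|s|\le S$ we have
\[
2^{-s}h(c'')h(c')^{-1}2^s=I+O(2^{-S}),
\]
so $\#\Theta_{2C}(h(c''))\gg S^r$. Hence $\nu(Y(c))\gg S^r$ at the rational point $c=(c_0,c'')$.

For this $c$, the curve $\gamma_c(qn)$ has integer coefficients of size $q^{O(1)}$. Since $\Delta(c)\ne0$, equation
\eqref{eq:normal} specializes at $c$. It shows that $v$ is a normal index of $B(\gamma_c(qn))$, with matrix $U(c;qn)q^{-v}$. The
inverse of this matrix at $n=0$ is $q^vY(c)$. So Lemma~\ref{lem:transfer} gives an integer point $t=\gamma_c(qn_0)$ with
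$|t|\le2^{O(S)}$ and
\[
\nu(B(t))\gg\nu(q^vY(c))=\nu(Y(c))\gg S^r.
\]
To finish, take $S$ to be the integer part of a small constant multiple of $\log T$.
\end{proof}

\subsection{Formulas for the vertices}

\begin{theorem}\label{thm:hull}
Let $A$ be an $m\times d$ matrix over $\Z[t]$ of rank $d$. The following are equivalent.
\begin{enumerate}
\item $r(A)=0$.
\item There are a constant $C$ and matrices $Y_1,\dots,Y_q\in\Z[t]^{d\times d}$ with nonzero constant determinants such that, for all
$t\in\Z^k$ and $b\in\R^m$, each vertex of the integer hull of $P(A(t),b)$ has the form
\begin{equation}\label{eq:round}
Y_l(t)^{-1}\bigl(\lfloor Y_l(t)p\rfloor+z\bigr),
\end{equation}
where $p$ is a vertex of $P(A(t),b)$, and $z\in\Z^d$ satisfies $|z|\le C$.
\item For each $b\in\Q[t]^m$, the integer hulls of the polyhedra $P(A(t),b(t))$, $t\in\Z^k$, have boundedly many vertices.
\item For each corner $B$ of $A$, the function $\Omega(B^{-1})$ is a finite sum of terms $\Omega(W)$ with $W\in\GL_d(\Q[t])$.
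\end{enumerate}
These conditions always hold when $k=1$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:finite} shows that (1) implies (4), and clearly (2) implies (3). When $k=1$, condition (4) is
Proposition~\ref{prop:decomp} with $F=\Q$.

Assume (4). Let $Y_1,\dots,Y_q$ be the inverses of all the matrices $W$ that occur, multiplied by an integer to clear denominators.
Let $x$ be a vertex of the integer hull of $P(A(t),b)$, and take $p$, $B(t)$ and $s$ from Lemma~\ref{lem:upper}. Since $B(t)$ is
nonsingular, the identity in (4) specializes at $t$. Lemma~\ref{lem:cover} gives $2^{-s}B(t)=g\,2^{-s'}Y_l(t)$, where $g$ is
$O(1)$-bounded. So $s'\in\Theta_{O(1)}(Y_l(t))$. The matrix $Y_l(t)$ is integral, and its determinant does not depend on $t$, so
\eqref{eq:size} forces $|s'|=O(1)$. Therefore
\[
|Y_l(t)(x-p)|\ll|2^{-s}B(t)(x-p)|\le2d^2.
\]
As $Y_l(t)x$ is integral, this proves (2).

Finally assume (3). Let $B$ be a corner, and let $\Pi$ be the set of Lemma~\ref{lem:lower} for $C=C_0$. Fix $p\in\Pi$. By
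Lemma~\ref{lem:upper} and \eqref{eq:size}, the vertices of the integer hull of $P(B(t),B(t)p)$ have size at most
$(2+|t|)^{O(1)}$. Let $b(t)$ be $B(t)p$ on the rows of $B$, and a high power of $2+\sum t_\alpha^2$ on the other rows. Then all these
points are also vertices of the integer hull of $P(A(t),b(t))$, so their number is bounded. Since $\Pi$ is finite,
Lemma~\ref{lem:lower} and Corollary~\ref{cor:count} show that $\nu(B(t))$ is bounded. By Theorem~\ref{thm:growth},
$\dim\Sigma(B)=0$. This proves (1).
\end{proof}

\begin{remark}
The proof in \cite{CW} uses the $O(n)$ hypothesis to find integer points at bounded distance from the vertices of the polytope, and
it is observed there that such points need not exist for higher degrees. Formula \eqref{eq:round} shows what survives. Every vertex of
the integer hull is at bounded distance from a vertex of the polytope, provided that distance is measured in one of the coordinate
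systems $Y_l(t)$.
\end{remark}

\section{Quasipolynomial families}\label{sec:families}

\subsection{Consequences}

\begin{corollary}\label{cor:multi}
Suppose that $r(A)=0$ and $b\in\Q[t]^m$. Suppose also that, for all $t\in\Z^k$, the vertices of $P(A(t),b(t))$ are among the values at
$t$ of finitely many fixed vectors in $\Q[t]^d$. Then for some $\pi$, each coset of $\pi\Z^k$ is a finite union of pieces defined by
polynomial inequalities, on each of which the vertices of the integer hull are the columns of a fixed polynomial matrix.
\end{corollary}
\begin{proof}
The fractional part of an element of $\Q[t]$ is periodic on $\Z^k$. So for suitable $\pi$, on each coset of $\pi\Z^k$, the expressions
\eqref{eq:round} are finitely many polynomial vectors, each of which is always integral or never integral. The integer hull is the
convex hull of the integral ones that lie in $P(A(t),b(t))$, plus the recession cone $P(A(t),0)$, whenever $A(t)$ has rank $d$.
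Otherwise it has no vertices. By the Tarski--Seidenberg theorem, the condition that a given one of these vectors is a vertex is
semialgebraic in $t$.
\end{proof}

If $r(A)>0$, the conclusion fails for some corner $B$ and some family of cones $P(B(t),B(t)p)$ with a constant rational apex $p$.
Indeed, by Lemma~\ref{lem:lower} and Theorem~\ref{thm:growth}, the number of vertices in one of these families is unbounded.

\begin{corollary}\label{cor:one}
Let $V_n$ be the convex hull of finitely many vectors $p_i(n)\in\Q(n)^d$. There are a constant $C$ and finitely many matrices $Y_l$
over $\Z[n]$, with nonzero constant determinants, having the following property. For each integer $n$ at which the $p_i$ are defined,
each real $\lambda>0$, and each $y\in\R^d$, every vertex of the integer hull of $\lambda V_n+y$ has the form
\[
Y_l(n)^{-1}\bigl(\lfloor Y_l(n)(\lambda p_i(n)+y)\rfloor+z\bigr),\qquad z\in\Z^d,\ |z|\le C.
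\]
\end{corollary}
\begin{proof}
Any polytope, of full dimension or not, is cut out by half-spaces whose boundary directions are spanned by differences of vertices and
standard basis vectors. So form the cross products of all $(d-1)$-tuples of vectors $p_i-p_j$ and $\e_l$, with both signs. Clear
denominators using a power of the least common denominator of the $p_i$, and let the results be the rows of $A$. Each $\lambda V_n+y$
has the form $P(A(n),b)$, and Theorem~\ref{thm:hull} applies with $k=1$.
\end{proof}

The theorems of Calegari--Walker and Shen follow by taking $\lambda=1$ and $y=0$. The floor of a rational function of $n$ is eventually
quasipolynomial (\cite{CW}, \S~2), so one can argue as in Corollary~\ref{cor:multi}. A semialgebraic condition on one variable is
eventually constant, so each residue class has only one piece for large $n$.

\subsection{Examples}

\begin{example}\label{ex:plane}
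Let $d=2$, and let $B$ have rows $(1,0)$ and $(f,g)$, with $g\ne0$. At $\xi=(1,z)$, the function $\Omega(W)$ is the logarithmic
derivative of $\xi w_2/\xi w_1$. Regard $W$ as an oriented edge between two points of $\mathbb P^1(K)$. Condition (4) then says that
$(0,1)$ is joined to $(g,-f)$ by a path of edges in $\GL_2(\Q[t])$. After rescaling by constants, the vectors along such a path obey a
recurrence $w_{i+1}=a_iw_i+w_{i-1}$ with $a_i\in\Q[t]$, and any such recurrence starting from $(1,0),(0,1)$ gives a path. So $r(B)=0$
exactly when $f/g$ has a finite continued fraction with entries in $\Q[t]$. Since $(t_1t_2+1)/t_2=t_1+1/t_2$, the first family of
Example~\ref{ex:intro} has $r=0$.

For the second family, take $f=t_1t_2+1$ and $g=t_2^2$, so that $\delta=2$. If $w=(\alpha,\beta)$ is a nonzero polynomial vector, then
either $\deg\alpha\ge1$ or $\deg(f\alpha+g\beta)\ge2$. Hence $(\tau,2-\tau)\in\Sigma(B)$ for $0\le\tau\le1$, and $r=1$.
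\end{example}

\begin{example}
Let the $a_{il}$, for $1\le i,l\le d$, be distinct powers of $2$, the largest being $D$. Put $B_{il}=t_1^{a_{il}}t_2^{D-a_{il}}$. The
products of different sets of entries are different monomials. So $\delta=dD$, and the $j\times j$ minors on any fixed set of rows are
linearly independent over $\Q$.

If $w\in\bigwedge^j\Q^d$ is nonzero, then $\deg(Bw)_J=jD$ for every $J$, and \eqref{eq:ss} holds whenever $\sum s_i=dD$. If $w$ is not
constant, its top homogeneous part shows that $\deg(Bw)_J\ge jD+1$ for some $J$. So $\Sigma(B)$ contains a neighborhood of
$(D,\dots,D)$ in its hyperplane, and $r(B)=d-1$. Taking a block sum with an identity matrix does not change $\nu$. Thus in dimension
$d$, every exponent from $0$ to $d-1$ occurs with two parameters.
\end{example}

\subsection{Fixing the right-hand side or the parameter}

Our criterion concerns a matrix together with all its right-hand sides. There can be no computable criterion for a single right-hand
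side. To see this, take a polynomial family whose integer hulls have unboundedly many vertices, and add the constraint
$0\cdot x\le-f(u)^2$, where $f$ is an integer polynomial in new parameters $u$. The new family has boundedly many vertices exactly when
$f$ has no integer zero, and this is undecidable \cite{Mat}.

Theorem~\ref{thm:growth} describes the worst parameters of a given size. Its upper bound holds for every $t$, but the points that we
construct for the lower bound are special, and the proof does not address typical ones.

\begin{question}
Is $\nu(A(t))\gg(\log|t|)^{r(A)}$ on a subset of $\Z^k$ of density one?
\end{question}

\end{document}
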